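\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbf Q}
\newcommand{\e}{{\rm e}}
\newcommand{\1}{\mathbf 1}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\hg}{\widehat g}
\newcommand{\hp}{\widehat\psi}
\newcommand{\hv}{\widehat v}
\newcommand{\bx}{\overline\xi}

\begin{document}
\title[Uniform potential confinement]{Uniform potential confinement in the parabolic Anderson model, annealed and almost sure}
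\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic Anderson model on $\Z^d$ with an almost bounded i.i.d.\ potential. Gr\"uninger and K\"onig showed that the expected total mass comes from potentials that, after rescaling, truncation and an unspecified shift, are close to a parabola in a local $L^1$-sense. Under the same hypothesis, and for moments of every order $p>0$, we prove locally uniform convergence to the parabola without truncation. We show that the shift has a Gaussian limit law, and we find the exact exponential rate of a deviation in the uniform norm. We also identify the limits of the solution and of the Feynman--Kac path. Finally, we prove an almost sure version: the mass sits on $t^{o(1)}$ islands, on each of which the potential is uniformly close to the parabola and the solution has a Gaussian profile.
\end{abstract}
\maketitle

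\section{Introduction and results}

\subsection{The parabolic Anderson model}
Let $\xi=(\xi(z))_{z\in\Z^d}$ be i.i.d.\ with values in $[-\infty,\infty)$. We write $\Prob$ and $\langle\,\cdot\,\rangle$ for probability and expectation with respect to $\xi$. With $\Delta^{\rm d}f(z)=\sum_{y\sim z}[f(y)-f(z)]$, the problem
\[
\partial_tv=\Delta^{\rm d}v+\xi v,\qquad v(0,\cdot)=\1_0,
\]
is solved by the Feynman--Kac formula
\[
v(t,z)=\mathbb E_0\Big[\exp\Big\{\int_0^t\xi(X_s)\,ds\Big\}\1\{X_t=z\}\Big],
\]
where $X$ is the random walk generated by $\Delta^{\rm d}$. The total mass is $U(t)=\sum_zv(t,z)$. For large $t$ it is produced by rare regions of high potential, the intermittent islands. We determine what these look like for one of the four universality classes of van der Hofstad, K\"onig and M\"orters \cite{HKM06}.

\subsection{Almost bounded potentials}
Throughout, $H(t)=\log\langle\e^{t\xi(0)}\rangle$ is finite for $t>0$ and satisfies the following condition, which is the one used in \cite{GK09}.

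\medskip\noindent{\bf Assumption (HK).} {\it For some $\rho\in(0,\infty)$ and some continuous $\kappa>0$ with $\kappa(t)/t\to0$,}
\[
\lim_{t\to\infty}\frac{H(yt)-yH(t)}{\kappa(t)}=\rho\,y\log y,\qquad y\ge0 .
\]

Define $\al=\al(t)$ by $\kappa(t/\al^d)=t/\al^{d+2}$. By \cite[Section 1]{HKM06}, $\al$ is slowly varying and tends to infinity, and $|H(t)|\le t^{1+o(1)}$. Put
\[
N=\frac t{\al^2},\qquad k=\frac t{\al^{d+2}},\qquad h=\frac{H(t/\al^d)}{t/\al^d},\qquad
\bx_t(x)=\al^2\big(\xi(\lfloor\al x\rfloor)-h\big),\quad x\in\R^d .
\]
Thus $N=k\al^d$, $k=t^{1-o(1)}$ and $\al=k^{o(1)}$.

\subsection{The optimal shapes}
Let $\chi=\rho d(1-\frac12\log\frac\rho\pi)$ and
\[
\hg(x)=\Big(\frac\rho\pi\Big)^{d/4}\e^{-\rho|x|^2/2},\qquad \hv=\frac{\hg}{\int\hg},\qquad
\hp(x)=\rho\big(1+\log\hg(x)^2\big)=\hp(0)-\rho^2|x|^2 .
\]
Then $(\Delta+\hp)\hg=(\rho-\chi)\hg$. The logarithmic Sobolev inequality \cite[Theorem 8.14]{LL01} states that
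\begin{equation}\label{LSI}
\|\nabla f\|_2^2-\rho\int f^2\log f^2\ge\chi\qquad\text{for }f\in H^1(\R^d),\ \|f\|_2=1,
\end{equation}
with equality for $\hg$. We also use its stability \cite[Lemma 3.2]{GK09}; see \cite{DEFFL} for a quantitative form.

\medskip\noindent{\bf (S)} {\it If $f_n\ge0$, $\|f_n\|_2=1$ and the left side of \eqref{LSI} tends to $\chi$ along $(f_n)$, then $\|f_n-\hg(\cdot-x_n)\|_2\to0$ for suitable $x_n\in\R^d$.}
\medskip

The main result of Gr\"uninger and K\"onig \cite[Theorem 1.5]{GK09} concerns the law of $\xi$ weighted with $U(t)$. With probability tending to one, there are a shift $x\in[-t\log t,t\log t]^d$ and a level $M>0$ such that $\exp\{(\bx_t(x+\cdot)\wedge M)/\rho\}$ is within $\eps$ of $\e^{\hp/\rho}$, in a metric for local $L^1$-convergence. Their proof bounds the exceptional probability by $\e^{-c_\eps N}$.

\subsection{Heuristic explanation}
Giving $\bx_t$ the value $u$ at one site has probability about $\e^{-kW(u)}$, where $W(u)=\rho\,\e^{u/\rho-1}$. Suppose that the square of the rescaled principal eigenfunction equals $y$ at this site. Then the value $u$ contributes a factor $\e^{kyu}$ to the total mass. Compared with the best choice of $u$, the loss is $\e^{-kI(y,u)}$, where
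\[
I(y,u)=W(u)-yu+\rho y\log y\ \ge0\qquad(0\cdot\infty=0).
\]
For $y=\hg(x)^2$, this rate vanishes only at $u=\hp(x)$. An island has of order $\al^d=\e^{o(k)}$ sites. One may therefore hope that every site follows the parabola, and that the cheapest exception is a single defect.

\subsection{Our results}
For $p\in(0,\infty)$ let
\[
\Q_{t,p}(d\xi)=\frac{U(t/p)^p}{\langle U(t/p)^p\rangle}\,\Prob(d\xi).
\]
The time $t/p$ is chosen so that the scaling does not depend on $p$. Let $\al Z_t$ be a point at which $v(t/p,\cdot)$ is maximal.

\begin{theorem}[Uniform confinement]\label{T1}
Assume {\rm(HK)} and fix $p>0$. Under $\Q_{t,p}$, as $t\to\infty$:
\begin{itemize}
\item[(i)] for every $R$, $\ \sup_{|x|\le R}|\bx_t(Z_t+x)-\hp(x)|\to0$ in probability;
\item[(ii)] $Z_t$ converges in law to a centred Gaussian vector with covariance $(p\rho)^{-1}{\rm Id}$;
\item[(iii)] $\al^d\,v\big(t/p,\lfloor\al(Z_t+\cdot)\rfloor\big)/U(t/p)\to\hv$ in $L^1(\R^d)$ and in $L^\infty(\R^d)$, in probability.
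\end{itemize}
Moreover,
\begin{equation}\label{mom}
\lim_{t\to\infty}\frac{\langle U(t)^p\rangle}{\langle U(pt)\rangle}=\Big(\frac{2^{p-1}}p\Big)^{d/2}.
\end{equation}
\end{theorem}

For $p=1$, parts (i) and (ii) contain \cite[Theorem 1.5]{GK09}. The next theorem gives the optimal form of (i). Its second part also excludes any further peak in the whole range of shifts considered in \cite{GK09}.

\begin{theorem}[Exact rates]\label{T2}
Assume {\rm(HK)} and let $y_0=(\rho/\pi)^{d/2}$. For all $p,R,\eps>0$,
\begin{align*}
\lim_{t\to\infty}\frac1k\log\Q_{t,p}\Big(\sup_{|x|\le R}|\bx_t(Z_t+x)-\hp(x)|>\eps\Big)
&=-\rho y_0\e^{-\rho R^2}\Big(\e^{-\eps/\rho}-1+\frac\eps\rho\Big),\\
\lim_{t\to\infty}\frac1k\log\Q_{t,p}\Big(\sup_{|x|_\infty\le t\log t}\big|\e^{\bx_t(Z_t+x)/\rho-1}-\hg(x)^2\big|>\eps\Big)
&=-\rho\Big(\eps-y_0\log\Big(1+\frac\eps{y_0}\Big)\Big).
\end{align*}
\end{theorem}

In particular, the speed $N$ obtained in \cite{GK09} for the weaker distance is false for the uniform one.

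\begin{cor}[Path confinement]\label{C}
Assume {\rm(HK)}. Weight the joint law of $(\xi,X)$ with $\exp\{\int_0^t\xi(X_s)ds\}/\langle U(t)\rangle$, and define $Z_t$ with $p=1$. Then $(Z_t,(\al^{-1}X_{\al^2s})_{s\ge0})$ converges in law to $(Z,Y)$, in the Skorokhod topology for the path. Here $Z$ has density $\hv$ and, given $Z$, $Y$ is the Ornstein--Uhlenbeck process with generator $\Delta-2\rho(x-Z)\cdot\nabla$ started at $0$.
\end{cor}

For the almost sure result the mass must be able to reach the islands. As in the discussion of lower tails in \cite[Section 1.4]{HKM06}, we impose:

\medskip\noindent{\bf Assumption (L).} {\it If $d=1$, then $\langle\log(1+\xi(0)^-)\rangle<\infty$. If $d\ge2$, then $\Prob(\xi(0)>-\infty)$ exceeds the site percolation threshold $p_c$.}
\medskip

Let $\beta=\beta(t)$ depend only on $\lfloor\log t\rfloor$ and satisfy $\beta/\al(\beta)^2\sim\frac d\rho\log t$.

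\begin{theorem}[Almost sure confinement]\label{T3}
Assume {\rm(HK)} and {\rm(L)}, and write $\al=\al(\beta(t))$. Almost surely on the event that the origin lies in an infinite cluster of $\{\xi>-\infty\}$, there are finite sets $\Gamma_t\subset\Z^d$ and probability vectors $\pi_t$ on $\Gamma_t$ such that, as $t\to\infty$,
\begin{itemize}
\item[(i)] for every $R$, $\ \max_{y\in\Gamma_t}\sup_{|x|\le R}|\bx_{\beta(t)}(y/\al+x)-\hp(x)|\to0$;
\item[(ii)] $\displaystyle\sum_{z\in\Z^d}\Big|\frac{v(t,z)}{U(t)}-\sum_{y\in\Gamma_t}\pi_t(y)\,\al^{-d}\,\hv\Big(\frac{z-y}\al\Big)\Big|\to0$;
\item[(iii)] $\log\#\Gamma_t=o(\al^{-d}\log t)$.
\end{itemize}
\end{theorem}

We do not decide whether a single island carries the mass with high probability.

\subsection{Comments on the proof}
A large-deviation principle at speed $N$ cannot see single sites, and the error in (HK) may decay arbitrarily slowly. We therefore do not replace the cost of a potential by its limit. We keep the exact one-site cost $c_t$, which describes probabilities on a whole island up to factors $\e^{o(k)}$. All three theorems then reduce to a deterministic statement about potentials whose total cost, which is of order $\al^d$, is within $O(1)$ of optimal. This is Proposition~\ref{P1}.

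Its proof uses (S) to obtain the shape in an integral sense, together with a spectral gap. Modifying one site ties the potential to the eigenfunction. Modifying the potential on the set where the eigenfunction is too small shows that this set is empty. The probabilistic arguments are in Sections 2 and 3, and the analytic ones in Section 4.

\subsection{Remarks on the literature}
The first two terms of the annealed and almost sure asymptotics of $U(t)$ were found in \cite{HKM06}. The shapes of the solution and of the almost sure islands are predicted there heuristically. To our knowledge, \cite{GK09} is the only earlier confinement result for this class.

For double-exponential tails, where the islands have bounded size, the analogue of Theorem~\ref{T3} is due to G\"artner, K\"onig and Molchanov \cite{GKM07}. Concentration on one island was proved in that case in \cite{BKS18}. For heavier tails, precise moment asymptotics are given in \cite{GS11}.

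Annealed path confinement among obstacles goes back to \cite{S91,B94,P99}. The closest relative of Theorem~\ref{T1} and Corollary~\ref{C} is the work of Fukushima \cite{F13} on Brownian motion in a heavy-tailed Poisson potential. He obtains a uniformly approximated parabola and an Ornstein--Uhlenbeck limit with Gaussian centre. That potential is a superposition of long-range shape functions, whereas ours has no a priori regularity. As in \cite{F13}, we combine averaging over translations with an eigenfunction expansion.

Local changes of the environment are used in \cite{DFSX20,DFSX21} to show that the optimal ball among Bernoulli obstacles is clear. Lemma~\ref{Lloc} and the lower bound in Section 3.2 follow the pattern of \cite{BK01}. Section 4 uses the classical methods of Agmon and of De Giorgi and Stampacchia.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Constants $C$ may change from line to line, and $t$ is always large.

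\subsection{The cost of a potential}
For $u\in[-\infty,\infty)$ put
\[
W_t(u)=-\frac1k\log\Prob(\bx_t(0)\ge u),\qquad c_t(u)=\Big(1-\frac1k\Big)\big(W_t(u)-k^{-1/2}\big)^+ .
\]
The function $c_t$ is nondecreasing, $c_t(-\infty)=0$, and
\begin{equation}\label{site}
\Prob(\bx_t(0)\ge u)\ge\exp\{-(k+2)c_t(u)-\sqrt k\}.
\end{equation}

\begin{lemma}\label{Lc}
\begin{itemize}
\item[(i)] $c_t\to W$ uniformly on $[-\infty,M]$ for every $M$. For every $q\ge1$ and large $t$, $(u^+)^q\le C_q\,c_t(u)$ for all $u$.
\item[(ii)] For $u\in\R$ and $\delta>0$,
$\Prob(|\bx_t(0)-u|<\delta)\ge\exp\{-k(W(u)+\delta\e^{u/\rho-1}+o(1))\}$.
\item[(iii)] $\langle\e^{kc_t(\bx_t(0))}\rangle\le1+k\e^{-\sqrt k}$.
\end{itemize}
\end{lemma}

\begin{proof}
By (HK), $\theta_t(y):=k^{-1}\log\langle\e^{ky\bx_t(0)}\rangle\to\rho y\log y$. Let $y=\e^{u/\rho-1}$, so that $yu-\rho y\log y=W(u)$. The limit of $\theta_t$ has derivative $u$ at $y$. Hence, by the exponential Chebyshev inequality, $\bx_t(0)\to u$ in probability under the law tilted with $\e^{ky\bx_t(0)}$. Undoing the tilt gives (ii).

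Together with $W_t(u)\ge yu-\theta_t(y)$, this shows $W_t\to W$ pointwise. Monotonicity gives the uniformity in (i).

Potter's bound \cite[Theorem 3.8.6(a)]{BGT87} states that, for each $\delta>0$, we have $\theta_t(y)\le C_\delta y^{1+\delta}$ for all $y\ge1$ and large $t$. Taking $y=u^q$ and $\delta=1/(2q)$, we get $W_t(u)\ge u^q$ for large $u$. For bounded $u\ge0$ use $c_t(u)\ge c_t(0)\to W(0)>0$.

Finally, $kW_t(\bx_t(0))$ is stochastically dominated by a standard exponential variable, which gives (iii).
\end{proof}

\subsection{Nearly optimal potentials}
Let $\T=\al^{-1}(\Z/L\Z)^d$ with $L\ge t$. Integrals, norms and the measure $|S|$ refer to $\al^{-d}$ times counting measure, and $\#S$ is cardinality. We write $\Delta_t=\al^2\Delta^{\rm d}$ and $\Dcal(f)=-\int f\Delta_tf$. We put $\hg_x(z)=\hg(z-x)$, using the shortest representative of $z-x$. For $V\colon\T\to[-\infty,\infty)$ let
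\[
\Fcal_V(f)=\int Vf^2-\Dcal(f),\qquad\La(V)=\max_{\|f\|_2=1}\Fcal_V(f),\qquad\Ccal(V)=\sum_{z\in\T}c_t(V(z)).
\]
Thus $\La(V)$ is the top eigenvalue of $\Delta_t+V$ with zero boundary condition on $\{V=-\infty\}$. Let $g=g_V\ge0$ be a normalised eigenfunction for it, and let $\La_2(V)$ be the second eigenvalue. The eigenvalue equation gives, for every $\omega\colon\T\to\R$,
\begin{equation}\label{gs}
\Fcal_V(\omega g)=\La(V)\|\omega g\|_2^2-\al^{2-d}\sum_{\text{edges }\{y,z\}}g(y)g(z)(\omega(y)-\omega(z))^2 .
\end{equation}

Consider potentials $V_n$ on such tori, with parameters $t_n\to\infty$. We call $(V_n)$ \emph{minimising} if
\[
\La(V_n)-\al^{-d}\Ccal(V_n)\ge-\chi-o(1).
\]
For $m\ge0$, we call it \emph{$m$-optimal} if it is minimising and every sequence $(V_n')$ with $r_n:=\Ccal(V_n')-\Ccal(V_n)=o(\al^d)$ satisfies
\begin{equation}\label{opt}
\al^d\big(\La(V'_n)-\La(V_n)\big)\le r_n+m+o(1+|r_n|).
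\end{equation}

\begin{prop}\label{P1}
Let $(V_n)$ be $m$-optimal, let $g_n=g_{V_n}$, and let $x_n$ be a maximum point of $g_n$. Then:
\begin{itemize}
\item[(i)] $\La(V_n)\to\rho-\chi$, $\ \liminf(\La(V_n)-\La_2(V_n))>0$, and $\|c_t(V_n)-\rho\hg_{x_n}^2\|_1\to0$;
\item[(ii)] $\|g_n-\hg_{x_n}\|_\infty\to0$, and $\|g_n^p-\hg_{x_n}^p\|_1\to0$ for every $p>0$;
\item[(iii)] $\limsup\,\max_{z\in\T}I(g_n(z)^2,V_n(z))\le m$.
\end{itemize}
In particular, if $m=0$, then $V_n(x_n+\cdot)-\hp\to0$ uniformly on bounded sets.
\end{prop}

\begin{prop}\label{P2}
We have $\La(V)\le C(1+\al^{-d}\Ccal(V))^{2/3}$ for all $V$. Put $a(b)=\sup\{\La(V)\colon\Ccal(V)\le b\}$. If $b_n/\al^d\to\rho$ and $r_n=o(\al^d)$, then
\[
a(b_n)\to\rho-\chi,\qquad\al^d\big(a(b_n+r_n)-a(b_n)\big)=r_n+o(1+|r_n|).
\]
\end{prop}

Both propositions are proved in Section 4. A statement that holds along all sequences from a family holds uniformly over that family. We use this without further comment.

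\begin{lemma}\label{Lloc}
Let $\ell=\lceil k^{1/(4d)}\rceil$. For every $V$ there is a cube $S$ of $\ell^d$ sites such that setting $V=-\infty$ off $S$ lowers $\La(V)$ by at most $C\al^2/\ell^2=o(\al^{-d-1})$. If $\Ccal(V)=O(\al^d)$, then for every cube $S$ of $\ell^d$ sites,
\begin{equation}\label{plant}
\Prob(\bx_t\ge V\text{ on }S)\ge\exp\{-k\Ccal(V)-Ck^{3/4}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be the principal Dirichlet eigenfunction of $\Delta^{\rm d}$ in such a cube. Sum \eqref{gs} over all translates $\omega$ of $\zeta$. The norms $\|\omega g\|_2^2$ add up to $\sum\zeta^2$, and the last terms add up to at most $C\al^2\ell^{-2}\sum\zeta^2$. So some translate has the required Rayleigh quotient. The bound \eqref{plant} follows from \eqref{site}.
\end{proof}

\subsection{Reduction to a torus}
For the rest of this section let $L=4\lceil t^2\rceil+1$. Identify $\T$ with the centred box and let $V$ be the restriction of $\bx_t$ to it. Note that $\#\T=\e^{o(k)}$. Put
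\[
\Psi=\al^d\La-\Ccal,\qquad\Psi^*=\sup\Psi,\qquad\Acal_m=\{\Psi\ge\Psi^*-m\},\qquad\Xi=\langle\e^{N\La(V)}\rangle .
\]
By Proposition~\ref{P2}, $-(\chi+o(1))\al^d\le\Psi^*\le C\al^d$, and $\Ccal=O(\al^d)$ on $\Acal_m$. Hence every sequence from $\Acal_m$ is $m$-optimal.

By Lemma~\ref{Lloc} there is a $V^*$ with $\Psi(V^*)\ge\Psi^*-o(1)$ that equals $-\infty$ off a cube $S$ of $\ell^d$ sites. Since $\La$ is monotone, \eqref{plant} gives $\Xi\ge\e^{k(\Psi^*-o(1))}$. On the other hand, $\e^{N\La}=\e^{k\Psi}\e^{k\Ccal}$, and $\langle\e^{k\Ccal(V)}\rangle\le2$ by Lemma~\ref{Lc}(iii). Therefore
\begin{equation}\label{key}
\Xi=\e^{k(\Psi^*+o(1))},\qquad\big\langle\e^{N\La(V)}\1\{V\notin\Acal_m\}\big\rangle\le\Xi\,\e^{-k(m-o(1))}.
\end{equation}

Fix $p>0$ and $m>0$. Let $K(y,z)$ be the matrix of $\exp\{\frac Np(\Delta_t+V)\}$, and put $U_y=\sum_zK(y,z)$. We have $U_y\le(\#\T)^{1/2}\e^{N\La/p}$ for all $y$, and $U_y\ge\e^{N\La/p}$ at a maximum point of $g$. Averaging over translations gives, for every translation invariant event $E$,
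\begin{equation}\label{inv}
\langle U_0^p\1_E\rangle=\e^{o(k)}\langle\e^{N\La}\1_E\rangle .
\end{equation}
On $\Acal_m$ the spectral gap is at least some $\gamma>0$, so that
\begin{equation}\label{spec}
K(y,z)=\e^{N\La/p}\big(\al^{-d}g(y)g(z)+O(\e^{-\gamma N/p})\big).
\end{equation}

We now compare with the problem on $\Z^d$. Put $\widetilde U=\e^{-th/p}U(t/p)$ and $\widetilde v(z)=\e^{-th/p}v(t/p,\al z)$. Paths that stay in $[-t^2,t^2]^d$ contribute equally to the Feynman--Kac formulas for $\widetilde v$ and for $K(0,\cdot)$. Let $\Rcal$ be the sum of the contributions of all other paths to $\widetilde U$ and to $U_0$. Then $\sum_z|\widetilde v(z)-K(0,z)|\le\Rcal$.

These other paths have probability at most $\exp\{-\frac12t^2\log t\}$. For $q=p\vee1$ and a fixed path, Jensen's inequality gives $\langle\exp\{q\int_0^{t/p}\xi(X_s)ds\}\rangle\le\e^{H(qt/p)}$. By Minkowski's inequality in $L^q$, it follows that $\langle\Rcal^p\rangle\le\e^{-t^2}$. Define
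\[
G_m=\big\{V\in\Acal_m,\ \ U_0\ge\e^{N\La/p-\sqrt{kN}},\ \ \Rcal\le\e^{-t^{3/2}}\big\},
\]
and let $x(V)$ be a maximum point of $g$.

\begin{lemma}\label{LG}
We have $\langle(\widetilde U^p+U_0^p)\1_{G_m^{\rm c}}\rangle\le\Xi\,\e^{-k(m-o(1))}$. Uniformly on $G_m$,
\[
\widetilde U/U_0\to1,\qquad|Z_t-x(V)|\to0,\qquad|Z_t|_\infty\le t^2/\al+O(1),
\]
and the convergence in Theorem~\ref{T1}{\rm(iii)} holds.
\end{lemma}

\begin{proof}
Since $\widetilde U\le U_0+\Rcal$ and $\Xi\ge\e^{-Ct}$, it suffices to bound the expectation of $U_0^p$. The event $\{V\notin\Acal_m\}$ is covered by \eqref{key} and \eqref{inv}. Failure of the second condition contributes at most $\Xi\e^{-p\sqrt{kN}}$, and $\sqrt{kN}/k\to\infty$. On $\Acal_m$ we have $U_0\le\e^{Ct}$, while the third condition fails with probability at most $\exp\{pt^{3/2}-t^2\}$. This proves the first claim.

On $G_m$ we have $\Rcal/U_0\le\e^{-t}$. By \eqref{spec} and $\sqrt{kN}=o(N)$, also $g(0)\|g\|_1\ge\frac12\e^{-\sqrt{kN}}$. Hence
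\[
K(0,z)/U_0=\al^{-d}g(z)/\|g\|_1+O(\e^{-\gamma N/(2p)}).
\]
By Proposition~\ref{P1}(ii), $\al^d\widetilde v/\widetilde U-\hg_{x(V)}/\int\hg$ tends to zero on $\T$, uniformly and in $L^1$. The mass of $\widetilde v$ outside $[-t^2/\al,t^2/\al]^d$ is at most $\Rcal$. So $x(V)$ lies within bounded distance of this cube, far from the boundary of the box $\T$. The remaining claims follow.
\end{proof}

Together with \eqref{inv}, the lemma shows that
\begin{equation}\label{QG}
\langle\widetilde U^p\rangle=\Xi\,\e^{o(k)},\qquad\Q_{t,p}(G_m^{\rm c})\le\e^{-k(m-o(1))}.
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
For $y>0$ and $w\ge0$ we have
\begin{align*}
I\big(y,\rho(1+\log y)+\theta\big)&=\rho y(\e^{\theta/\rho}-1-\theta/\rho),\\
I\big(y,\rho(1+\log w)\big)&=\rho\big(w-y-y\log(w/y)\big).
\end{align*}
Over $y\ge y_0\e^{-\rho R^2}$ and $|\theta|\ge\eps$, the first expression is smallest at $y=y_0\e^{-\rho R^2}$, $\theta=-\eps$. Over $0\le y\le y_0$ and $|w-y|\ge\eps$, the second is smallest at $y=y_0$, $w=y_0+\eps$. The two minima are the absolute values of the claimed limits.

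\emph{Upper bounds.} Let $m$ be smaller than the relevant minimum. By Lemma~\ref{LG} and Proposition~\ref{P1}(ii) and (iii), the event in question is disjoint from $G_m$ for large $t$. Now use \eqref{QG}.

\emph{Lower bounds.} Fix $x_0\in\R^d$, $u_0\in\R$ and $\delta>0$, and put $y=\hg(x_0)^2$. We claim that
\begin{equation}\label{low}
\Q_{t,p}\big(\exists z\in\T\colon|z-Z_t-x_0|<2\delta,\ |\bx_t(z)-u_0|<\delta\big)\ge\e^{-k(I(y,u_0)+C\delta+o(1))},
\end{equation}
with $C$ independent of $\delta$. Both lower bounds follow by letting $\delta\downarrow0$ and then letting $(x_0,u_0)$ approach the above minimisers from within the event.

The potentials $V^*$ are $0$-optimal. Let $z_0$ be a site nearest to $x(V^*)+x_0$. Then $V^*(z_0)\to\hp(x_0)$ and $g_{V^*}(z_0)^2\to y$. Consider
\[
E=\{V\ge V^*\text{ on }S\setminus\{z_0\},\ |V(z_0)-u_0|<\delta\}.
\]
By \eqref{site} and Lemma~\ref{Lc},
\[
\Prob(E)\ge\exp\big\{-k\big(\Ccal(V^*)-W(\hp(x_0))+W(u_0)+C\delta+o(1)\big)\big\}.
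\]
On $E$, testing with $g_{V^*}$ gives
\[
\al^d\La(V)\ge\al^d\La(V^*)+y(u_0-\hp(x_0))-C\delta-o(1).
\]
Since $W(u_0)-W(\hp(x_0))-y(u_0-\hp(x_0))=I(y,u_0)$, we obtain
\[
\langle\e^{N\La}\1_E\rangle\ge\Xi\,\e^{-k(I(y,u_0)+C\delta+o(1))}.
\]
By \eqref{key}, the same holds for $E\cap\{V\in\Acal_m\}$ if $m$ is large.

On this event $c_t(V)\ge c_t(V^*)$ off $z_0$. By Proposition~\ref{P1}(i), these two functions are close in $L^1$ to translates of the same Gaussian. This forces $|x(V)-x(V^*)|\to0$. So the event is contained in the following translation invariant one: $V\in\Acal_m$, and there are a maximum point $x$ of $g$ and a site $z$ with $|z-x-x_0|<\delta$ and $|V(z)-u_0|<\delta$. Now \eqref{inv}, Lemma~\ref{LG} and \eqref{QG} yield \eqref{low}.\qed

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C}}
Part (i) follows from Theorem~\ref{T2}, and part (iii) from Lemma~\ref{LG} and \eqref{QG}.

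Let $F\colon\R^d\to\R$ be either identically $1$, or continuous with compact support. By translation invariance,
\[
\langle U_0^pF(x(V))\rangle=\frac1{\#\T}\Big\langle\sum_{y\in\T}U_y^p\,F\big(x(V(y+\cdot))\big)\Big\rangle .
\]
By \eqref{key}, the complement of $\Acal_1$ contributes at most $\Xi\e^{-k/2}$. On $\Acal_1$ we have $x(V(y+\cdot))=x(V)-y+o(1)$. Moreover, by \eqref{spec},
\[
U_y=\e^{N\La/p}\big(g(y)\|g\|_1+O(\#\T\,\e^{-\gamma N/p})\big).
\]
Proposition~\ref{P1}(ii) and Lemma~\ref{LG} therefore give
\[
\langle\widetilde U^pF(Z_t)\rangle=\frac{\al^d\,\Xi}{\#\T}\Big(\Big(\int\hg\Big)^p\int\hg^{\,p}F+o(1)\Big).
\]
This proves (ii). Since $\Xi$ does not depend on $p$, it also gives
\[
\frac{\langle U(t/p)^p\rangle}{\langle U(t)\rangle}\to\Big(\int\hg\Big)^{p-2}\int\hg^{\,p}=\Big(\frac{2^{p-1}}p\Big)^{d/2},
\]
which is \eqref{mom}.

For the corollary, the $\xi$-marginal is $\Q_{t,1}$. By Theorem~\ref{T1} it suffices to treat the conditional law of the path along realisations in $G_1$ for which $Z_t\to z$ and the convergence in (i) holds. Passing to the walk on the torus changes this law by $o(1)$ in total variation. By the Markov property, the rescaled path $Y$ on $[0,T]$ then has the density
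\[
\exp\Big\{\int_0^TV(Y_s)\,ds\Big\}\frac{(\e^{(N-T)(\Delta_t+V)}\1)(Y_T)}{U_0}
\]
with respect to the free walk. By \eqref{spec}, which also holds at time $N-T$, and by Proposition~\ref{P1}, this converges uniformly on bounded sets of paths to
\[
\exp\Big\{\int_0^T\big(\hp(Y_s-z)-\rho+\chi\big)ds\Big\}\frac{\hg(Y_T-z)}{\hg(-z)}.
\]
This is the density of the stated Ornstein--Uhlenbeck process with respect to Brownian motion with generator $\Delta$. Donsker's theorem, Skorokhod's representation and Scheff\'e's lemma finish the proof.\qed

\section{Proof of Theorem \ref{T3}}

Let $t\in[\e^n,\e^{n+1})$. In this section $\al,k,h,\ell$, the cost and $\bx=\bx_\beta$ belong to the parameter $\beta=\beta(t)$, and we identify $x\in\Z^d$ with $x/\al$. Thus $k=n^{1-o(1)}$, $\al=n^{o(1)}$ and $|h|\le n^{o(1)}$. Put
\[
b=dn/k,\qquad\delta=k^{-1/8},\qquad\eta=\al^{-d-1},\qquad T=t/\al^2,\qquad\widetilde U=\e^{-th}U(t).
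\]
Then $b/\al^d\to\rho$. We use the torus with $L=n^5$ and write $B_r=[-r,r]^d\cap\Z^d$. All statements below hold almost surely for large $n$, on the event in the theorem, and $C$ may be random.

\subsection{An upper bound for the cost}
Let $R=n^2\e^n$. For $x\in B_R$ let $D_x=x+B_{n^4}$. Embed $D_x$ in the torus, and let $V_x$ equal $\bx$ on $D_x$ and $-\infty$ elsewhere. By Lemma~\ref{Lc}(iii), $\langle\e^{k\Ccal(V_x)}\rangle\le2$. Markov's inequality and the Borel--Cantelli lemma give
\begin{equation}\label{budget}
\sum_{x\in B_R}\e^{k\Ccal(V_x)}\le n^2\,\#B_R\le n^C\e^{kb}.
\end{equation}
In particular $\Ccal(V_x)\le b+\delta$. By Lemma~\ref{Lc}(i), $\bx\le C\al^d$ on all the sets $D_x$.

\subsection{A lower bound for the total mass}
We show that
\begin{equation}\label{Ulow}
\widetilde U\ge\e^{Ta_0},\qquad\text{where }a_0=a(b-\delta)-\eta .
\end{equation}
Fix $A$ such that $\Prob(\xi(0)\ge-A)$ is positive and, if $d\ge2$, larger than $p_c$. For $d\ge2$ we use the following facts about supercritical site percolation; see \cite{DRS14}, and also \cite{AP96}.
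\begin{itemize}
\item The infinite cluster $\mathcal S$ of $\{\xi\ge-A\}$ is unique.
\item The probability that a cube of side $\ell$ misses $\mathcal S$ decays faster than any power of $\ell$.
\item Almost surely, for large $r$, any two points of $\mathcal S\cap B_r$ are joined in $\mathcal S$ by a path of length at most $Cr$.
\end{itemize}

By Lemma~\ref{Lloc} there is a $V^*$, equal to $-\infty$ off a cube $S$ of $\ell^d$ sites, with $\Ccal(V^*)\le b-\delta$ and $\La(V^*)\ge a(b-\delta)-\eta/2$. The level $\al^2(-A-h)$ has cost zero, so we may assume that $V^*$ is at least this large on $S$.

Let $r=\e^n/n^3$ and pack $B_r$ with disjoint translates of $S$. Call a translate good if $\bx$ dominates the corresponding translate of $V^*$ on it. By \eqref{plant}, the number of good cubes is binomial with mean $\mu\ge\exp\{\frac12k^{7/8}\}$. It exceeds $\mu/2$ except with probability $4/\mu$.

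For $d\ge2$, Harris' inequality bounds the expected number of good cubes that miss $\mathcal S$ by $\mu\,\Prob(S\cap\mathcal S=\emptyset)$. The last probability is summable in $n$. By Markov's inequality and the Borel--Cantelli lemma there is a good cube, which for $d\ge2$ meets $\mathcal S$ and hence lies in it.

Let $y^*$ be a maximum point of the principal eigenfunction of the translate of $V^*$ in this cube. There is a lattice path from $0$ to $y^*$ with at most $Cr$ steps along which $\sum\log(2d+\xi(z)^-)\le Cr$. For $d=1$ this is the law of large numbers. For $d\ge2$, join the origin to $\mathcal S$ by a fixed path in $\{\xi>-\infty\}$ and continue within $\mathcal S$.

Force the walk to follow this path and to wait at most $1/(2d+\xi(z)^-)$ at each site $z$. Each step has Feynman--Kac weight at least $\e^{-1}/(2d+\xi(z)^-)$, and the total time is at most $Cr$. From $y^*$, the total mass after a time $\tau$ is at least $\e^{\tau\lambda^*}$, where $\lambda^*=h+\La(V^*)/\al^2$. Since $|\lambda^*|\le n$, we get
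\[
U(t)\ge\exp\{t\lambda^*-Cnr\}\ge\exp\{t\lambda^*-Ct/n^2\},
\]
which implies \eqref{Ulow}.

\subsection{Decomposition of the solution}
Since $\langle\e^{\xi(0)}\rangle<\infty$, we have $\max_{B_j}\xi\le2d\log j$ for large $j$. For $j\ge R$, the walk makes $j$ jumps by time $t$ with probability at most $\e^{-j}$. So the paths that leave $B_R$ contribute at most
\[
\sum_{j\ge R}\e^{-j+2dt\log j}\le\e^{-R/2}=o(U(t)).
\]

Let $w(s)=\e^{s(\al^2\Delta^{\rm d}+\bx)}\1_0$, with zero boundary condition outside $B_R$, and let $\sigma=n^2$. Split the spectrum at $a_0$. With \eqref{Ulow} this gives
\[
\|w(T-\sigma)\|_{\ell^2}\le\e^{-\sigma a_0}\big(\|w(T)\|_{\ell^2}+\e^{Ta_0}\big)\le2\e^{-\sigma a_0}\widetilde U .
\]
Hence
\begin{equation}\label{back}
\sum_{x\in B_R}w(T-\sigma,x)\le\e^{Cn-\sigma a_0}\,\widetilde U .
\end{equation}
Let $K_x$ be the row at $x$ of $\exp\{\sigma(\al^2\Delta^{\rm d}+V_x)\}$, viewed as a function on $D_x$. Apply the Markov property at time $t-\al^2\sigma$. In the remaining time, the walk leaves $D_x$ with probability at most $\e^{-n^4}$ and gains a factor of at most $\e^{C\al^d\sigma}$ inside $B_R$. By \eqref{back},
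\begin{equation}\label{dec}
\e^{-th}v(t,\cdot)=\sum_{x\in B_R}w(T-\sigma,x)\,K_x+o(\widetilde U)\qquad\text{in }\ell^1(\Z^d).
\end{equation}

Call $x$ \emph{high} if $\La(V_x)\ge a_0-\eta$. For the other $x$, the mass of $K_x$ is at most $n^C\e^{\sigma(a_0-\eta)}$. Since $\sigma\eta=n^{2-o(1)}$, \eqref{back} shows that they contribute $o(\widetilde U)$ to \eqref{dec}.

For high $x$ we have $\Ccal(V_x)\le b+o(1)$ and $\La(V_x)\ge a(b)-o(\al^{-d})$, by Proposition~\ref{P2}. The same proposition now shows that every sequence of such $V_x$ is $0$-optimal, and that $\Ccal(V_x)\ge b-o(1)$. Thus Proposition~\ref{P1} applies uniformly. In particular $\La(V_x)=a_0+o(1)$, and the gap is at least some $\gamma>0$. Hence $K_x$ differs from a nonnegative multiple of $g_{V_x}$ by at most $n^C\e^{\sigma(a_0-\gamma/2)}$ in $\ell^1$. By \eqref{back}, these errors add up to $o(\widetilde U)$.

Consequently, $v(t,\cdot)/U(t)$ is within $o(1)$ in $\ell^1$ of a convex combination of the functions $g_{V_x}/\sum_zg_{V_x}(z)$ with $x$ high. Let $\Gamma_t$ contain one maximum point of each of these functions. By Proposition~\ref{P1}, $V_x$ is uniformly close to the parabola on every fixed rescaled ball around this point. In particular the ball lies in $D_x$, where $V_x=\bx$. This proves (i), and Proposition~\ref{P1}(ii) gives (ii). Finally, \eqref{budget} and $\Ccal(V_x)\ge b-o(1)$ show that there are at most $\e^{o(k)}$ high sites. Since $k\sim\frac d\rho\al^{-d}\log t$, this is (iii).\qed

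\section{The variational problem}

It remains to prove Propositions~\ref{P1} and \ref{P2}. We mostly drop the index $n$.

\subsection{A priori bounds}
Let $P_s=\e^{s\Delta_t}$. The standard bound for the transition probabilities of simple random walk gives, since $L\ge\al$,
\begin{equation}\label{heat}
\|P_s\|_{q\to\infty}\le C(s\wedge1)^{-d/(2q)},\qquad q\ge1 .
\end{equation}

\begin{lemma}\label{Lsup}
We have $\La(V)\le C(1+\al^{-d}\Ccal(V))^{2/3}$. If $\al^{-d}\Ccal(V)\le A$, then every normalised eigenfunction $f$ with eigenvalue $\lambda\ge-A$ satisfies $\|f\|_\infty\le C(A)$.
\end{lemma}

\begin{proof}
Let $q=2d$. By \eqref{heat}, $\|(\mu-\Delta_t)^{-1}\|_{q\to\infty}\le C\mu^{-3/4}$ for $\mu\ge1$. By Lemma~\ref{Lc}(i), $\|V^+\|_q^q\le C\al^{-d}\Ccal(V)$. An eigenfunction satisfies $(\mu-\Delta_t)|f|\le(\mu-\lambda+V^+)|f|$ everywhere, so
\[
\|f\|_\infty\le C\mu^{-3/4}\big((\mu-\lambda)^+\|f\|_q+\|V^+\|_q\|f\|_\infty\big).
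\]
If $\lambda\ge1$, the choice $\mu=\lambda$ gives the first claim. For the second, take $\mu$ so large that the last term can be absorbed on the left, and use $\|f\|_q\le\|f\|_\infty^{1-2/q}$.
\end{proof}

\subsection{Minimising sequences}

\begin{lemma}\label{Lstab}
Let $f_n\ge0$ with $\|f_n\|_2=1$. Suppose that $\|f_n\|_\infty$ and $\al^{-d}\Ccal(V_n)$ are bounded and that $\Fcal_{V_n}(f_n)-\al^{-d}\Ccal(V_n)\ge-\chi-o(1)$. Then $\Fcal_{V_n}(f_n)\to\rho-\chi$, and there are $x_n\in\T$ with
\[
\|f_n-\hg_{x_n}\|_2\to0,\qquad\|c_t(V_n)-\rho\hg_{x_n}^2\|_1\to0 .
\]
\end{lemma}

\begin{proof}
Let $c^*(y)=\sup_u(yu-c_t(u))$. By Lemma~\ref{Lc}(i), $c^*(y)\to\rho y\log y$ locally uniformly on $(0,\infty)$. Since $c^*$ is convex and $c^*(0)=0$, the ratio $c^*(y)/y$ is nondecreasing. For small $\eta>0$ put
\[
\phi(r)=\rho r^2\log r^2,\qquad\phi_\eta(r)=\rho r^2\log(r^2\vee\eta^2),\qquad\Phi_\eta(f)=\int\phi_\eta(f)-\Dcal(f).
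\]
For fixed $\eta$ and $\vartheta>0$ it follows that
\begin{equation}\label{fen}
\Fcal_V(f)-\vartheta\al^{-d}\Ccal(V)\le\int\vartheta c^*(f^2/\vartheta)-\Dcal(f)\le\Phi_\eta(f)-\rho\log\vartheta+o(1).
\end{equation}
With $\vartheta=1$ we get $\Phi_\eta(f)\ge-\chi-o(1)$. As $f$ is bounded, this implies $\Dcal(f)\le C$ and $\int_{\{f^2\le\eta\}}f^2\le C/|\log\eta|$.

Let $f_\eta=(f-\eta)^+$. Then $\Dcal(f_\eta)\le\Dcal(f)$ and $\|f-f_\eta\|_2^2\le C/|\log\eta|+\eta$. Moreover,
\[
\phi(f_\eta)\ge\phi_\eta(f)-C\eta f^2 .
\]
Indeed, for $f\le\eta$ the left side is $0$ and $\phi_\eta(f)\le0$. For $\eta<f\le\e^{-1/2}$ use that $\phi$ decreases on $[0,\e^{-1/2}]$. For larger $f$ use that $\phi$ is locally Lipschitz.

The support of $f_\eta$ has at most $\al^d\eta^{-2}=o(L)$ sites, so it misses a coordinate hyperplane in each direction. Cut the torus along these hyperplanes, and let $\widetilde f_\eta\in H^1(\R^d)$ be the multilinear interpolation of $f_\eta$. By Jensen's inequality, $\|\nabla\widetilde f_\eta\|_2^2\le\Dcal(f_\eta)$. The $L^2$-distance between $\widetilde f_\eta$ and the step function $f_\eta$ is at most $C/\al$. Both functions are bounded, with supports of measure at most $C\eta^{-2}$. Hence
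\[
\Phi_\eta(f)\le\int\phi(\widetilde f_\eta)-\|\nabla\widetilde f_\eta\|_2^2+C\eta+o(1).
\]

Let $\eta=\eta_n\downarrow0$ so slowly that the error terms still vanish, for every rational $\vartheta$. Then $\|\widetilde f_\eta\|_2\to1$. By \eqref{LSI}, $\Phi_\eta(f)\to-\chi$, and (S) applies to $\widetilde f_\eta/\|\widetilde f_\eta\|_2$. This function is supported in a fundamental domain of the torus, so the distance of the centre given by (S) from the complement of that domain tends to infinity. This yields $\|f-\hg_{x_n}\|_2\to0$.

Subtracting the hypothesis from \eqref{fen} gives $(1-\vartheta)\al^{-d}\Ccal(V)\le-\rho\log\vartheta+o(1)$. Letting $\vartheta\to1$ from both sides, we find $\al^{-d}\Ccal(V)\to\rho$. For $\vartheta=1$, all three expressions in \eqref{fen} tend to $-\chi$. Thus $\Fcal_V(f)\to\rho-\chi$ and
\[
\int\big(c^*(f^2)+c_t(V)-f^2V\big)\to0 .
\]
The integrand is nonnegative. By Lemma~\ref{Lc}(i), it is bounded away from zero where $f^2$ lies in a compact subset of $(0,\infty)$ and $V$ is bounded away from $\rho(1+\log f^2)$. So $V(x_n+\cdot)\to\hp$ in measure on bounded sets, and there $c_t(V(x_n+\cdot))\to\rho\hg^2$ in measure. Since $\int c_t(V)\to\rho=\int\rho\hg^2$, Scheff\'e's lemma gives the convergence in $L^1$.
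\end{proof}

\begin{lemma}\label{Lmin}
Let $(V_n)$ be minimising. Then $\|g_n\|_\infty$ is bounded, and there are $x_n$ such that Proposition~\ref{P1}{\rm(i)} holds, $\|g_n-\hg_{x_n}\|_2\to0$, and $\|g_n^p-\hg_{x_n}^p\|_1\to0$ for all $p>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lsup}, $\al^{-d}\Ccal(V)$ and $\|g\|_\infty$ are bounded. So Lemma~\ref{Lstab} applies to $f=g$. It remains to prove the gap and the last claim.

Suppose that $\La_2\ge\La-o(1)$ along a subsequence, and let $g'\perp g$ be a normalised second eigenfunction. It is bounded by Lemma~\ref{Lsup}. Since $\Fcal_V(|f|)\ge\Fcal_V(f)$, Lemma~\ref{Lstab} applies to $g$, $|g'|$ and $|g\pm g'|/\sqrt2$. The four centres agree up to $o(1)$, since each is the centre of $c_t(V)$. Hence $2gg'=\frac12(g+g')^2-\frac12(g-g')^2$ tends to zero in $L^1$, while $\int|gg'|\to1$. This is a contradiction. So the gap is at least some $\gamma>0$.

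Let $\omega(z)=\e^{\eps|z-x_n|}$ with $0<\eps\le1$. By \eqref{gs} and the gap,
\[
(\La-C\eps^2)\|\omega g\|_2^2\le\Fcal_V(\omega g)\le(\La-\gamma)\|\omega g\|_2^2+\gamma\Big(\int\omega g^2\Big)^2 .
\]
Fix $\eps$ with $C\eps^2\le\gamma/2$. Fix $R$ such that the $L^2$-norm of $g$ outside the ball of radius $R$ around $x_n$ is eventually at most $1/4$. Then
\[
\|\omega g\|_2/\sqrt2\le\int\omega g^2\le\e^{\eps R}+\|\omega g\|_2/4,
\]
so $\|\omega g\|_2$ is bounded. By H\"older's inequality for $p<2$, and by boundedness for $p\ge2$, the integral of $g^p$ outside a large ball is uniformly small. Inside the ball use bounded convergence in measure.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}
The first claim is in Lemma~\ref{Lsup}. Take $V=\hp$ on a ball of radius $R$ and $V=-\infty$ elsewhere. Then $\al^{-d}\Ccal(V)$ converges to a number smaller than $\rho$. Testing with smooth compactly supported approximations of $\hg$ and letting $R\to\infty$, we get $\liminf a(b_n)\ge\rho-\chi$.

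Now choose $V$ with $\Ccal(V)\le b_n$ and $\La(V)\ge a(b_n)-\al^{-d-1}$. This sequence is minimising, so $a(b_n)\to\rho-\chi$ by Lemma~\ref{Lmin}. By the same lemma, for each fixed $j$ there are $j$ distinct sites at which $V\to\hp(0)$ and $g^2\to y_0$.

Suppose that $r_n\to r\in[-1,1]$, and let $\delta>0$. Add $\theta=(r-\delta)/(jy_0)$ to $V$ at these $j$ sites. The cost changes by
\[
j\rho y_0(\e^{\theta/\rho}-1)+o(1)=r-\delta+O(1/j)+o(1),
\]
which is eventually at most $r_n$ if $j$ is large. Testing with $g$ shows that $\al^d\La$ changes by at least $r-\delta-o(1)$. Hence
\[
\al^d(a(b_n+r_n)-a(b_n))\ge r_n-o(1).
\]
Applying this to the pair $(b_n+r_n,-r_n)$ gives the reverse inequality. By passing to subsequences, this proves the claim whenever $|r_n|\le1$. For general $r_n=o(\al^d)$, use at most $1+|r_n|$ steps of size at most one; their errors are uniformly $o(1)$.\qed

\subsection{Proof of Proposition \ref{P1}}
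Let $x=x_n$ be the centres from Lemma~\ref{Lmin}. It remains to prove (iii) and $\|g-\hg_x\|_\infty\to0$. The latter also allows us to replace $x$ by any maximum point of $g$.

\medskip\noindent\emph{Step 1: Changing one site.}
The $L^1$-convergence of $c_t(V)$ implies $\max_zc_t(V(z))=o(\al^d)$. Replace $V(z)$ by a value $u\in[-\infty,C]$. Testing with $g$ and using \eqref{opt}, we get, uniformly in $z$ and $u$,
\[
g(z)^2(u-V(z))\le c_t(u)-c_t(V(z))+m+o\big(1+c_t(V(z))\big).
\]
The choice $u=0$ gives $c_t(V(z))\le C+CV(z)^+$. By Lemma~\ref{Lc}(i) with $q=2$, it follows that $V\le C$ everywhere. Now the choice $u=\rho(1+\log g(z)^2)$, with the uniform convergence of $c_t$, gives $I(g(z)^2,V(z))\le m+o(1)$. This is (iii).

\medskip\noindent\emph{Step 2: The upper bound for $g$.}
Since $V\le C$, we have $-\Delta_tg\le C$ everywhere. Hence $g\le P_sg+Cs$. By \eqref{heat} and the Lipschitz continuity of $\hg_x$, for $s\le1$,
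\[
g\le\hg_x+C\sqrt s+Cs^{-d/4}\|g-\hg_x\|_2 .
\]
Letting $n\to\infty$ and then $s\downarrow0$ gives $g\le\hg_x+o(1)$ uniformly.

\medskip\noindent\emph{Step 3: The lower bound for $g$.}
Fix $\delta_0>0$. For $\delta\in[\delta_0,2\delta_0]$ put
\[
S_\delta=\{g<\hg_x-\delta\},\qquad w_\delta=(\hg_x-\delta-g)^+,\qquad f=g+w_\delta .
\]
The sets $S_\delta$ lie in a fixed ball around $x$, and $|S_{\delta_0}|\to0$ by $L^2$-convergence. We claim that
\begin{equation}\label{DG}
\Dcal(w_\delta)\le C|S_\delta| .
\end{equation}
We may assume that $S_\delta$ is not empty. Let $V'=0$ on $S_\delta$ and $V'=V$ elsewhere. Since $V\le C$, we have $|\Ccal(V')-\Ccal(V)|\le C\#S_\delta=o(\al^d)$. Since $\#S_\delta\ge1$, \eqref{opt} gives
\[
\La(V')-\La(V)\le C|S_\delta| .
\]
On $S_\delta$, the function $f$ equals $\hg_x-\delta$, and $f\ge\hg_x-\delta$ everywhere. So $\Delta_tf\ge\Delta_t\hg_x\ge-C$ on $S_\delta$. Therefore
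\[
\Dcal(g)-\Dcal(f)=\Dcal(w_\delta)+2\int w_\delta\,\Delta_tf\ge\Dcal(w_\delta)-C|S_\delta| .
\]
Using $\Fcal_V(g)=\La(V)$, the bound $V\le C$ and the boundedness of $f$, we obtain
\begin{align*}
\Fcal_{V'}(f)-\La(V)\|f\|_2^2&=\Dcal(g)-\Dcal(f)-\int_{S_\delta}Vg^2-\La(V)\int_{S_\delta}(f^2-g^2)\\
&\ge\Dcal(w_\delta)-C|S_\delta| .
\end{align*}
The left side is at most $(\La(V')-\La(V))\|f\|_2^2\le C|S_\delta|$. This proves \eqref{DG}.

Let $\nabla_t$ be the lattice gradient multiplied by $\al$. The isoperimetric inequality on $\Z^d$, applied to the level sets of $w_\delta$, gives $\|w_\delta\|_1\le C|S_\delta|^{1/d}\|\nabla_tw_\delta\|_1$. By the Cauchy--Schwarz inequality and \eqref{DG}, $\|\nabla_tw_\delta\|_1\le C|S_\delta|$. Hence, for $\delta<\delta'$ in $[\delta_0,2\delta_0]$,
\[
(\delta'-\delta)|S_{\delta'}|\le\|w_\delta\|_1\le C|S_\delta|^{1+1/d}.
\]
With $\delta_j=(2-2^{-j})\delta_0$ and $s_j=|S_{\delta_j}|$, this reads $s_{j+1}\le C\delta_0^{-1}2^{j}s_j^{1+1/d}$. For large $n$ we have $C\delta_0^{-1}s_0^{1/d}\le2^{-d}$, and induction gives $s_j\le2^{-dj}s_0$ for all $j$. Thus $S_{2\delta_0}$ is empty, that is, $g\ge\hg_x-2\delta_0$ everywhere. As $\delta_0$ was arbitrary, the proof is complete.\qed

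\end{document}
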